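\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\R{{\mathbf R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Logarithmically supercritical NLW via Gronwall's inequality]
{Global regularity for a logarithmically supercritical radial wave equation
via Gronwall's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that the equation
$\Box u = u^5 \log(2+u^2)$ in three space dimensions has a global smooth
solution for all smooth spherically symmetric data. The proof inserts the
Morawetz estimate into a linear Gronwall inequality along characteristics.
It needs no Strichartz estimate, no continuity argument and no subdivision of
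time, and it still works when the logarithm is squared.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the defocusing wave equation
\begin{equation}\label{nlw}
\Box u = f(u), \qquad f(u) := u^5 \log(2+u^2),
\end{equation}
where $u(t,x)$ is real, $x \in \R^3$, and $\Box := -\partial_{tt} + \Delta$.
We call a solution on $[0,T] \times \R^3$ \emph{classical} if it is smooth and
vanishes for all sufficiently large $|x|$. The potential
$F(u) := \int_0^u f(y)\,dy$ grows faster than $u^6$ by a logarithm, which places
\eqref{nlw} just beyond the energy-critical equation $\Box u = u^5$. Our purpose
is to give an elementary proof of the following result.

\begin{theorem}[Tao \cite{tao}]\label{main}
For every spherically symmetric pair $u_0, u_1 \in C^\infty(\R^3)$, equation
\eqref{nlw} has exactly one solution $u \in C^\infty(\R \times \R^3)$ with
$(u, \partial_t u)|_{t=0} = (u_0,u_1)$.
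\end{theorem}

For $\Box u = u^5$ this is due to Struwe \cite{struwe}. Tao's proof builds on the
later treatment of that equation by Ginibre, Soffer and Velo \cite{gsv}. It first
bounds $\iint u^8 \log(2+u^2)$ using the Morawetz and radial Sobolev
inequalities. On intervals where this integral is small, it propagates the
$H^2 \times H^1$ norm by means of a radial endpoint Strichartz estimate
\cite{km}, Sobolev embedding and a continuity argument. It then inducts over a
partition of the time interval, with a smallness threshold that shrinks at each
step, and arrives at a double-exponential bound. Shih \cite{shih} refined this
method to cover $u^5 \log^\alpha(2+u^2)$ for $0 < \alpha \leq 4/3$, and Bulut and
Dodson \cite{bd} adapted it to partially symmetric solutions in four dimensions.
For slightly supercritical equations without symmetry, see \cite{roy},
\cite{ch}.

We quote only the classical local theory, which is also used in \cite{tao}. For
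any smooth $f$ with $f(0)=0$, of any sign or growth, it gives the following two
facts (see \cite[Chapter I]{sogge}).
\begin{itemize}
\item[(a)] For data in $C^\infty_c(\R^3)$ there are $0 < T_* \leq \infty$ and a
smooth solution on $[0,T_*) \times \R^3$, which is unbounded if $T_* < \infty$.
\item[(b)] Two smooth solutions on $[0,T] \times \R^3$ whose data agree for
$|x-x_0| < R$ agree for $|x-x_0| < R-t$.
\end{itemize}
By (b), smooth solutions are unique, and spherical symmetry and compact support
persist in time. It suffices to construct solutions for $t \geq 0$, because the
equation is reversible and determines all derivatives of $u$ at $t=0$ from the
data. It also suffices to treat compactly supported data. Indeed, if we multiply
the data by smooth radial cutoffs equal to $1$ for $|x| \leq n$, then by (b) the
$n$-th solution agrees with all later ones for $|x| + t < n$, so these solutions
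glue together. In view of (a), Theorem \ref{main} is thus reduced to bounding
$$ M := \sup_{[0,T] \times \R^3} |u| $$
in terms of the data alone, for spherically symmetric classical solutions.

We shall prove directly that
\begin{equation}\label{key}
M \leq 2D \exp\Big( 240\, E \sqrt{\log(2+M^2)} \Big),
\end{equation}
where $D$ and $E$ depend only on the data. The right-hand side grows more slowly
than any positive power of $M$, so this bounds $M$. The square root is what
scaling suggests: if $\Box u = L u^5$ with $L$ constant, then $L^{1/4} u$ solves
the critical equation and has $\sqrt{L}$ times the energy. The resulting bound
on $M$ is single-exponential, and the argument extends to
$u^5 \log^\alpha(2+u^2)$ for all $0 \leq \alpha \leq 2$ (Remark \ref{square}).

Several ingredients are borrowed. Relying on the Morawetz estimate
\cite{morawetz} as the global input comes from \cite{gsv}, and replacing the
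logarithm by its supremum comes from \cite{tao}. Pointwise methods for such
equations go back to J\"orgens \cite{jorgens} and were used in \cite{struwe}.
Taking a null derivative of $ru$ as the unknown, and recovering $u$ as its
average, is a classical device; see for instance Christodoulou \cite{chr}. Our
derivation of the Morawetz estimate is the inward energy identity of Shen
\cite[Section 3]{shen}. The steps that we have not seen elsewhere are the bound
\eqref{pointwise}, which is in the spirit of Strauss's radial lemma
\cite{strauss}, and the splitting \eqref{split}. Together they make the Morawetz
integrand the coefficient in a linear Gronwall inequality.

\section{Notation and Morawetz estimate}\label{notation}

Let $u$ be a spherically symmetric classical solution on $[0,T] \times \R^3$. We
write $u(t,r)$ for its value at $x = (r,0,0)$, allowing \emph{all} $r \in \R$.
This function is smooth and even in $r$, and $r \Delta u = \partial_{rr}(ru)$.
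Hence
$$ v := (\partial_t + \partial_r)(ru) = r(\partial_t + \partial_r) u + u $$
solves the transport equation
\begin{equation}\label{transport}
(\partial_t - \partial_r) v = - r f(u) \qquad \text{on } [0,T] \times \R.
\end{equation}
We measure the data by
$$ D := \sup_{r \in \R} |v(0,r)|, \qquad
E := \int_0^\infty \Big( \frac12 v(0,r)^2 + r^2 F(u(0,r)) \Big)\,dr, $$
and we write
$$ m(t) := \int_0^\infty r\, u(t,r) f(u(t,r))\,dr \geq 0. $$

Multiplying \eqref{transport} by $v$ gives
$$ (\partial_t - \partial_r) \Big( \frac12 v^2 \Big)
 + (\partial_t + \partial_r) \big( r^2 F(u) \big)
 = - r \big( u f(u) - 2F(u) \big). $$
Since $\log(2+u^2)$ increases with $|u|$, we have $0 \leq 6F(u) \leq u f(u)$.
Integration over $r > 0$ therefore yields
$$ \frac{d}{dt} \int_0^\infty \Big( \frac12 v^2 + r^2 F(u) \Big)\,dr
 + \frac12 v(t,0)^2 \leq - \frac23 m(t). $$
Integrating in time and discarding nonnegative terms, we obtain the
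\emph{Morawetz estimate}
\begin{equation}\label{morawetz}
\int_0^T m(t)\,dt \leq \frac32 E.
\end{equation}

\section{Main argument}

With $u$ as in Section \ref{notation}, put
$$ Q(t) := \sup_{[0,t] \times \R} |v|, \qquad
L := \log(2+M^2), \qquad \lambda := 4 \sqrt{L}. $$
The function $Q$ is continuous and nondecreasing, and $L$ and $\lambda$ are
finite positive constants. The even part of $v(t,\cdot)$ is $\partial_r(ru)$, so
$|\partial_r(ru)| \leq Q(t)$. Now $u(t,r)$ is the average of $\partial_r(ru)$
between $0$ and $r$, and $r \partial_r u = \partial_r(ru) - u$. Thus
\begin{equation}\label{basic}
|u(t,r)| \leq Q(t), \qquad |r \partial_r u(t,r)| \leq 2Q(t).
\end{equation}

We first bound the nonlinearity pointwise in terms of $m(t)$. The inequality
$\log y \geq 1 - 1/y$ gives $u^2/(2+u^2) \leq \log(2+u^2)$, whence
\begin{equation}\label{deriv}
0 \leq \frac{d}{du} \big( u^2 f(u) \big)
 = 7 u f(u) + \frac{2u^8}{2+u^2} \leq 9\, u f(u).
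\end{equation}
By \eqref{basic}, it follows that for $r \geq 0$
$$ \big| \partial_r \big( r^2 u^2 f(u) \big) \big|
 \leq \big( 2|u| + 9 |r \partial_r u| \big)\, r u f(u)
 \leq 20\, Q(t)\, r u f(u). $$
Integrating from $r=0$ and using evenness, we find
\begin{equation}\label{pointwise}
r^2 u^2 |f(u)| \leq 20\, Q(t)\, m(t)
\qquad \text{at every } (t,r) \in [0,T] \times \R.
\end{equation}

Next we estimate the source term in \eqref{transport} at a point $(s,r)$ with
$0 \leq s \leq t \leq T$. If $\lambda |r| u^2 \geq 1$ there, then
$|r f(u)| \leq \lambda r^2 u^2 |f(u)|$, and \eqref{pointwise} applies. If not,
then $|u| \leq \min(Q(t), |\lambda r|^{-1/2})$, and we use
$|f(u)| \leq L |u|^5$. In both cases
\begin{equation}\label{split}
|r f(u(s,r))| \leq 20 \lambda\, m(s) Q(s)
 + L |r| \min\big( Q(t), |\lambda r|^{-1/2} \big)^5.
\end{equation}
The last term does not depend on $s$. By the substitution
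$y = \lambda Q(t)^2 r$ (the case $Q(t)=0$ being trivial), its integral over
$r \in \R$ equals
$$ \frac{L\, Q(t)}{\lambda^2} \int_\R \min\big( |y|, |y|^{-3/2} \big)\,dy
 = \frac{5}{16} Q(t) \leq \frac12 Q(t). $$
We now integrate \eqref{transport} along the characteristic $r = r_0 + t - s$,
$0 \leq s \leq t$, which passes through each value of $r$ at most once and at
unit speed. For every $r_0 \in \R$, \eqref{split} gives
$$ |v(t,r_0)| \leq D + 20 \lambda \int_0^t m(s) Q(s)\,ds + \frac12 Q(t). $$
The right-hand side is nondecreasing in $t$, so it also bounds $Q(t)$. Absorbing
the last term leaves
$$ Q(t) \leq 2D + 160 \sqrt{L} \int_0^t m(s) Q(s)\,ds
\qquad (0 \leq t \leq T). $$
Since $M \leq Q(T)$ by \eqref{basic}, Gronwall's inequality proves the following.

\begin{proposition}\label{prop}
Every spherically symmetric classical solution of \eqref{nlw} on
$[0,T] \times \R^3$ satisfies
$$ M \leq 2D \exp\Big( 160 \sqrt{\log(2+M^2)} \int_0^T m(t)\,dt \Big). $$
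\end{proposition}

Together with \eqref{morawetz} this is \eqref{key}, and it remains to solve for
$M$.

\begin{corollary}\label{cor}
Every such solution satisfies $M \leq \max\big( 1,\, 16 D^2 e^{2(240E)^2} \big)$.
\end{corollary}

\begin{proof}
Suppose that $M \geq 1$. Then $e^{L/4} = (2+M^2)^{1/4} \leq 2 M^{1/2}$. Inserting
$240 E \sqrt{L} \leq (240E)^2 + L/4$ into \eqref{key}, we get
$M \leq 4D e^{(240E)^2} M^{1/2}$, which is the claim.
\end{proof}

This bound does not involve $T$. Hence $T_* = \infty$ in (a) for all spherically
symmetric data in $C^\infty_c(\R^3)$, and Theorem \ref{main} follows by the
reductions made in the introduction. \qed

\begin{remark}\label{square}
Theorem \ref{main} also holds for $f(u) = u^5 \log^\alpha(2+u^2)$ with
$0 \leq \alpha \leq 2$. Section \ref{notation} is unchanged, and \eqref{deriv}
becomes $0 \leq (u^2 f(u))' \leq (7+2\alpha) u f(u) \leq 11 u f(u)$, so that the
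constant $20$ becomes $24$. With $L := \log^\alpha(2+M^2)$, we have
$\sqrt{L} \leq \log(2+M^2)$ for $M \geq 1$. The proof of Proposition \ref{prop}
then gives
$$ M \leq 2D\, (2+M^2)^{192 \int_0^T m(t)\,dt} \qquad \text{if } M \geq 1. $$
By \eqref{morawetz} there is $t_0 < T_*$ with
$192 \int_{t_0}^{T_*} m(t)\,dt \leq 1/4$. Taking $t_0$ as the initial time and
using $(2+M^2)^{1/4} \leq 2M^{1/2}$ again, we obtain
$|u| \leq \max(1, 16 \sup_r v(t_0,r)^2)$ on $[t_0,T_*) \times \R^3$. Thus
$T_* = \infty$ as before.
\end{remark}

\end{document}
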